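\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zm}{\ZZ/m\ZZ}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Parmax}{\operatorname{Par}_{\mathrm{max}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Counting Hurwitz orbits in $G(m,p,n)$ by diagonal conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
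We give a short, self-contained proof of the Lewis--Wang formula for the
number of Hurwitz orbits of shortest reflection factorizations of an element
of $G(m,p,n)$. On each connected component, the diagonal matrices that commute
with the element permute the orbits transitively, and the formula records the
index of the stabilizer. The argument also yields Shi's formula for reflection
length and the fact that an orbit is determined by the subgroup it generates.
\end{abstract}

\maketitle

\section{Introduction}

The braid group on $\ell$ strands acts on $\ell$-tuples of elements of any
group. Its $i$th generator performs the \emph{Hurwitz move}
\[
\sigma_i\colon\quad (\ldots,\; t_i,\; t_{i+1},\; \ldots)\longmapsto
(\ldots,\; t_{i+1},\; t_{i+1}^{-1}t_it_{i+1},\; \ldots),
\]
which leaves the product $t_1\cdots t_\ell$ unchanged. One may therefore ask
how the shortest reflection factorizations of an element of a reflection group
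split into orbits. Bessis \cite[Prop.~7.6]{Bessis} showed that there is just
one orbit for a Coxeter element of a well-generated complex reflection group,
and Baumeister--Gobet--Roberts--Wegener \cite{BGRW} found all elements with
just one orbit in the finite real groups. For the infinite family $G(m,p,n)$,
Lewis and Wang \cite[Thm.~3.2]{LW} counted the orbits for every element.

The purpose of this paper is to give a simpler proof of their formula, which
is stated below as Theorem~\ref{thm:main}. The original proof takes as input a
transitivity theorem of Kluitmann \cite{Kluitmann} and Shi's analysis of
reflection length \cite{Shi}. It brings each factorization into a standard
form, connects standard forms by three families of explicit braids, and
separates the remaining cases by determining the subgroups that they generate.
Wegener \cite{WegenerAffine} has recently adapted this approach to the affine
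symmetric group.

We instead let a second group act. Suppose that $g$ has $c$ cycles, and
consider its shortest connected factorizations. The diagonal matrices
commuting with $g$ form a group $(\Zm)^c$, which acts on the Hurwitz orbits by
conjugation. This action turns out to be transitive, and the stabilizer
consists of the vectors that are constant modulo the greatest common divisor
$r$ of $m$ and the cycle weights. Hence there are $r^{c-1}$ orbits. Since the
acting group is abelian, all orbits have the same stabilizer, so each element
of the stabilizer may be found on a factorization chosen for the purpose. This
is why one Hurwitz move can take the place of the three families of braids. We
need no standard form and no description of the generated subgroups, and we do
not use the results of Kluitmann or Shi.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:main}
contains the whole proof. In Section~\ref{sec:invariants} we deduce the
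criterion of \cite{LW} for two shortest factorizations to lie in the same
orbit, and in Section~\ref{sec:open} we pose a question.

\section{Background}
\label{sec:background}

\subsection{Conventions}

Fix positive integers $m,p,n$ with $p\mid m$, and put $\omega=\exp(2\pi i/m)$.
The standard basis of $\CC^n$ is $e_1,\ldots,e_n$. For
$X\subseteq\{1,\ldots,n\}$, we write $\one_X\in(\Zm)^n$ for the indicator
vector of $X$. Cycles of a permutation include its fixed points, and we often
identify a cycle, or a set of cycles, with its support.

\subsection{Complex reflection groups}

For $u\in\Symm_n$ and $a_1,\ldots,a_n\in\Zm$, let $g=[u;(a_1,\ldots,a_n)]$ be
the linear map $e_i\mapsto\omega^{a_i}e_{u(i)}$. These maps form the group
$G(m,1,n)$. We call $u=\pi(g)$ the \emph{underlying permutation} of $g$. Its
cycles are the \emph{cycles of $g$}, and their number is $\cyc(g)$. The
\emph{weight} of an index $i$ is $a_i$, and the weight of a set of indices is
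the sum of the weights of its members. The total weight
$\wt(g)=a_1+\cdots+a_n$ is a homomorphism to $\Zm$, and $G(m,p,n)$ is the
subgroup on which it is a multiple of $p$. If $X$ is a union of cycles of $g$,
then $g|_X\in G(m,1,|X|)$ denotes the corresponding diagonal block of $g$.
Conversely, we extend matrices on $X$ by the identity when convenient.

A \emph{reflection} is an element whose fixed space is a hyperplane. The
dimension of the fixed space of $g$ is the number of cycles of weight $0$, so
the reflections in $G(m,p,n)$ are of two kinds. The \emph{transposition-like}
reflection $[(i\,j);a]$, for $i\ne j$ and $a\in\Zm$, is the involution of
weight $0$ that sends $e_i\mapsto\omega^ae_j$ and $e_j\mapsto\omega^{-a}e_i$
and fixes the other basis vectors. A \emph{diagonal} reflection multiplies one
basis vector $e_i$ by $\omega^b$, where its weight $b$ is a nonzero element of
$p\ZZ/m\ZZ$, and fixes the others.

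For $z\in(\Zm)^n$, let $\delta_z=[\id;z]$ and $g^z=\delta_zg\delta_z^{-1}$.
This conjugation changes the weight of $i$ from $a_i$ to $a_i+z_{u(i)}-z_i$.
In particular it preserves the cycles and their weights, and
\begin{equation}\label{eq:conj}
[(i\,j);a]^z=[(i\,j);\,a+z_j-z_i].
\end{equation}
It also follows that $g^z=g$ exactly when $z$ belongs to the group
\[
Z(g)=\{z\in(\Zm)^n : z\text{ is constant on each cycle of }g\}
\cong(\Zm)^{\cyc(g)}.
\]

\subsection{Cycle partitions}

The following terminology is from \cite{Shi,LW}. A \emph{cycle partition} of
$g\in G(m,p,n)$ is a set partition $\Pi$ of the cycles of $g$ in which the
weight of each part is a multiple of $p$. Its \emph{value} is
$v(\Pi)=|\Pi|+v_m(\Pi)$, where $v_m(\Pi)$ counts the parts whose weight is $0$
in $\Zm$. The cycle partitions of largest value form the set $\Parmax(g)$. If
a part $B$ consists of $|B|$ cycles, of weights $k_1,\ldots,k_{|B|}$, we put
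\[
r(B)=\gcd(m,k_1,\ldots,k_{|B|}).
\]

\subsection{The Hurwitz action}

A \emph{factorization} of $g$ is a tuple $f$ of reflections with product $g$.
We write $f\sim f'$ if $f$ and $f'$ lie in the same Hurwitz orbit, $G_f$ for
the group generated by the factors of $f$, and $f^z$ for the tuple obtained by
conjugating each factor by $\delta_z$. The \emph{graph} $\Gamma_f$ has
vertices $1,\ldots,n$, an edge $\{i,j\}$ for each factor $[(i\,j);a]$, and a
loop at $i$ for each diagonal factor that moves $e_i$. We call $f$
\emph{connected} if $\Gamma_f$ is connected. The following facts are immediate
from the definitions.
\begin{itemize}
\item Hurwitz moves preserve $G_f$ and commute with $f\mapsto f^z$.
\item The components of $\Gamma_f$ are the orbits of $\pi(G_f)$. Thus they are
preserved by Hurwitz moves, and each cycle of $g$ lies in one component.
\item The move $\sigma_i$ carries $t_{i+1}$ one step to the left without
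altering it. Thus any subsequence of $f$ can be brought to the front
unaltered. Adjacent commuting factors are simply interchanged.
\end{itemize}

We finish by recording the sources of the ideas that we borrow. The graph
model is due to D\'enes \cite{Denes}. Lemma~\ref{lem:bound} is the classical
cut-and-join count (see \cite{GJ}), and the shortening of paths in
Lemma~\ref{lem:path} is a standard device in the symmetric group (compare
\cite{Kluitmann,BIT}). From \cite[\S3]{LW} come the reduction to components,
the Hurwitz move on a double edge (Lemma~\ref{lem:move}), and the idea of
separating orbits by conjugating $G_f$ into $G(m/r,1,n)$
(Lemma~\ref{lem:invariant}). Lemma~\ref{lem:bezout} does the job of the
symmetric matrix constructed in \cite[\S3.2]{LW}. For $m=2$, Wegener
\cite{WegenerBD} uses diagonal conjugation to control the weights on a tree.
The new feature here is the orbit--stabilizer argument for the action of
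$Z(g)$ on the set of Hurwitz orbits.

\section{The main theorem}
\label{sec:main}

\begin{theorem}[{Lewis--Wang \cite[Thm.~3.2]{LW}}]\label{thm:main}
For every $g\in G(m,p,n)$, the shortest factorizations of $g$ into reflections
of $G(m,p,n)$ fall into exactly
\[
\sum_{\Pi\in\Parmax(g)}\ \prod_{B\in\Pi}r(B)^{|B|-1}
\]
Hurwitz orbits.
\end{theorem}

\begin{example}
The element $g=[\id;(2,4,6)]$ of $G(12,6,3)$ has two cycle partitions, both of
value $2$. The one-part partition contributes $2^2$ orbits, and the partition
with parts $\{1,2\}$ and $\{3\}$ contributes $2^1\cdot 6^0$. So there are six
orbits in all.
\end{example}

The proof has four steps. We first make two observations about connected
factorizations. We then show that $Z(g)$ is transitive on the orbits of the
shortest connected factorizations, and next compute the stabilizer. Finally we
put the components together. The parameter $p$ plays no role until the last
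step, so until then $g$ is an arbitrary element of $G(m,1,n)$ and all
reflections of $G(m,1,n)$ are allowed.

\subsection{Connected factorizations}

\begin{definition}
Let $\epsilon(g)=0$ if $\wt(g)=0$, and $\epsilon(g)=1$ otherwise. Put
\[
L(g)=n+\cyc(g)-2+\epsilon(g).
\]
A factorization of $g$ is \emph{tight} if it is connected and has $L(g)$
factors.
\end{definition}

Tight factorizations of $g$ are permuted by Hurwitz moves and by $Z(g)$.

\begin{lemma}\label{lem:bound}
A connected factorization of $g$ has at least $L(g)$ factors. If it is tight,
then exactly $\epsilon(g)$ of its factors are diagonal, and a diagonal factor,
if present, has weight $\wt(g)$.
\end{lemma}

\begin{proof}
Suppose that there are $q$ transposition-like factors. Starting from the
identity, multiply by their underlying transpositions in order. Each step
changes the number of cycles by $\pm1$. The change is $-1$ whenever the new
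edge joins two components of the graph formed by the earlier edges, and this
happens $n-1$ times. Hence $\cyc(g)\le n-(n-1)+(q-(n-1))$, that is,
$q\ge n+\cyc(g)-2$. The weights of the diagonal factors add up to $\wt(g)$, so
there are at least $\epsilon(g)$ of them. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:path}
Let $f$ be a connected factorization and let $i$ be a vertex.
\begin{enumerate}
\item[(a)] For any $j\neq i$, some factorization in the orbit of $f$ begins
with a factor whose edge is $\{i,j\}$.
\item[(b)] If $\Gamma_f$ has a loop, then some factorization in the orbit of
$f$ begins with a factor whose edge is a loop at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path without repeated vertices from $i$ to $j$ in case (a). In case
(b), take such a path from $i$ to a vertex carrying a loop, and append the
loop as its last edge. Bring the factors on the path to the front. If there is
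only one, we are done. Otherwise, let $t$ be the factor on the last edge of
the path and $s$ the factor on the edge before it. Since $t$ commutes with the
remaining factors on the path, we can slide it next to $s$. Then a Hurwitz
move or its inverse replaces this pair by $s$ and $sts$, in some order. The
edge of $sts$ can be substituted for those of $s$ and $t$, giving a path of
the same kind with one edge fewer. Now use induction.
\end{proof}

\subsection{Transitivity of diagonal conjugation}

\begin{proposition}\label{prop:transitive}
Every $g\in G(m,1,n)$ has a tight factorization, and $Z(g)$ acts transitively
on the set of Hurwitz orbits of tight factorizations of $g$.
\end{proposition}

\begin{proof}
We use induction on $L(g)$. If $L(g)=0$, then $n=1$ and $g$ is the identity,
and the only tight factorization is the empty one. Otherwise, we choose a
reflection $t$ as follows and put $g'=t^{-1}g$.
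\begin{enumerate}
\item If $\wt(g)\ne0$, let $t$ be the diagonal reflection of weight $\wt(g)$
at the vertex $1$. Then $g'$ has the same cycles as $g$, and has weight $0$.
\item If $\wt(g)=0$ and $\cyc(g)>1$, let $t=[(i\,j);0]$ with $i$ and $j$ in
different cycles of $g$. These two cycles are merged in $g'$.
\item If $\wt(g)=0$ and $\cyc(g)=1$, then $n>1$ and $ge_n=\omega^ae_j$ for
some $a$ and some $j\neq n$. Let $t=[(n\,j);a]$. Then $g'$ fixes $e_n$, and we
regard it as an element of $G(m,1,n-1)$, where it has a single cycle.
\end{enumerate}
In each case $L(g')=L(g)-1$. By induction $g'$ has a tight factorization
$f_0'$, and then $f_0=(t,f_0')$ is a tight factorization of $g$.

Let $f$ be any tight factorization of $g$. We claim that $f^y\sim(t,f')$ for
some $y\in Z(g)$ and some tight factorization $f'$ of $g'$.

In case (1), Lemma~\ref{lem:path}(b) gives $f\sim(s,f')$ with $s$ a loop at
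$1$, and $s=t$ by Lemma~\ref{lem:bound}. Removing a loop does not disconnect a
graph, so $f'$ is tight. Take $y=0$.

In case (2), Lemma~\ref{lem:path}(a) brings a factor $[(i\,j);a]$ to the
front. Let $y=a\one_C$, where $C$ is the cycle of $g$ containing $i$. By
\eqref{eq:conj} we get $f^y\sim(t,f')$, where $f'$ factors $g'$. The vertices
$i$ and $j$ lie in one cycle of $g'$, hence in one component of $\Gamma_{f'}$.
So removing $t$ has not disconnected the graph, and $f'$ is tight.

In case (3), Lemma~\ref{lem:path}(a) gives $f\sim(s,f')$ with
$\pi(s)=(n\,j)$. The graph of $(s,f')$ is connected and has $n-1$ edges, so it
is a tree and $\Gamma_{f'}$ has two components. These must be the two cycles
$\{n\}$ and $\{1,\ldots,n-1\}$ of the product $sg$ of $f'$. Thus $n$ is
isolated in $\Gamma_{f'}$, so $sge_n=e_n$. This forces $s=t$, and $f'$ is a
tight factorization of $g'$ in $G(m,1,n-1)$. Take $y=0$.

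This proves the claim. By induction, $f'\sim(f_0')^z$ for some $z\in Z(g')$.
In cases (1) and (2) we have $z\in Z(g)$ and $t^z=t$. In case (3) the vector
$z$ is constant and acts trivially, so we may take $z=0$. In all cases
$f^y\sim f_0^z$, and so $f\sim f_0^{z-y}$.
\end{proof}

\subsection{The stabilizer}

Let the cycles of $g$ be $C_1,\ldots,C_c$, with weights $k_1,\ldots,k_c$, and
let $r=\gcd(m,k_1,\ldots,k_c)$. The group $Z(g)$ is abelian and acts
transitively, so all orbits of tight factorizations have the same stabilizer
$S\subseteq Z(g)$. In other words, $z\in S$ as soon as $f^z\sim f$ for
\emph{one} tight factorization $f$. Constant vectors lie in $S$, since they
correspond to scalar matrices.

\begin{lemma}\label{lem:move}
If $X$ is a union of cycles of $g$ and has weight $k$, then $k\one_X\in S$.
\end{lemma}

\begin{proof}
Let $Y$ be the complement of $X$. We may assume that $X$ and $Y$ are both
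nonempty, since otherwise $k\one_X$ is constant. Choose $i\in X$ and $j\in Y$,
and write $t_a=[(i\,j);a]$. The product $t_0t_k$ is diagonal, with weight $k$
at $i$ and $-k$ at $j$. So $h=(t_0t_k)^{-1}g$ has the same cycles as $g$, and
its blocks $h|_X$ and $h|_Y$ have weights $0$ and $\wt(g)$. Let $f_X$ and
$f_Y$ be tight factorizations of these blocks. Then
\[
f=(t_0,\;t_k,\;f_X,\;f_Y)
\]
is a connected factorization of $g$ with $2+L(h|_X)+L(h|_Y)=L(g)$ factors, so
it is tight. For $z=k\one_X$, equation \eqref{eq:conj} gives
$f^z=(t_{-k},t_0,f_X,f_Y)$. Since $t_0t_{-k}t_0=t_k$, the move $\sigma_1$
takes $f^z$ to $f$.
\end{proof}

\begin{lemma}\label{lem:bezout}
If $z\in Z(g)$ is constant modulo $r$, then $z\in S$.
\end{lemma}

\begin{proof}
Such a $z$ is a constant vector plus an integer combination of the vectors
$r\one_{C_i}$. So it is enough to show that $rx_i=0$, where $x_i$ is the image
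of $\one_{C_i}$ in $Z(g)/S$. Lemma~\ref{lem:move} gives $k_ix_i=0$ for all
$i$, and $(k_i+k_j)(x_i+x_j)=0$ for $i\ne j$. Hence $k_ix_j+k_jx_i=0$ for all
$i$ and $j$. Choose integers $\lambda_j$ with
$\sum_j\lambda_jk_j\equiv r\pmod m$, and put $x=\sum_j\lambda_jx_j$. Then
\begin{align*}
rx&=\sum_i\lambda_i^2\,k_ix_i+\sum_{i<j}\lambda_i\lambda_j(k_ix_j+k_jx_i)=0,\\
rx_i+k_ix&=\sum_j\lambda_j(k_jx_i+k_ix_j)=0.
\end{align*}
As $r$ divides $k_i$, the first line gives $k_ix=0$, and then the second gives
$rx_i=0$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $f$ be a tight factorization of $g$ and let $z\in Z(g)$. If $G_{f^z}=G_f$,
then $z$ is constant modulo $r$. In particular, this conclusion holds for
every $z\in S$.
\end{lemma}

\begin{proof}
We are free to replace $g$ and $f$ by $g^w$ and $f^w$, for any $w\in(\Zm)^n$.
By choosing the entries of $w$ one at a time along each cycle $C_i$, we can
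arrange that all but one of its indices have weight $0$, the last then having
weight $k_i$. Now $g$ lies in the subgroup $H=G(m/r,1,n)$ of elements all of
whose weights are multiples of $r$. The number $L(g)$ is the same in $H$ as in
$G(m,1,n)$. So Proposition~\ref{prop:transitive}, applied to $H$, gives a
tight factorization $f_0$ of $g$ with all factors in $H$. By the same
proposition applied to $G(m,1,n)$, a further replacement with $w\in Z(g)$
makes $f\sim f_0$.

We now have $G_{f^z}=G_f=G_{f_0}\subseteq H$. For each factor $[(i\,j);a]$ of
$f$, both $a$ and $a+z_j-z_i$ are therefore multiples of $r$. Thus
$z_i\equiv z_j\pmod r$ along every edge of the connected graph $\Gamma_f$.
\end{proof}

\begin{corollary}\label{cor:connected}
The tight factorizations of $g$ fall into exactly $r^{c-1}$ Hurwitz orbits.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:transitive}, the number of orbits is the index of $S$
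in $Z(g)\cong(\Zm)^c$. By Lemmas~\ref{lem:bezout} and~\ref{lem:invariant}, $S$
is the preimage of the constant vectors in $(\ZZ/r\ZZ)^c$, so this index is
$r^c/r$.
\end{proof}

\subsection{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be any factorization of $g$ into reflections of $G(m,p,n)$. The
components of $\Gamma_f$ define a set partition $\Pi$ of the cycles of $g$.
For $B\in\Pi$, the subsequence $f|_B$ of factors in the component $B$ is a
connected factorization of $g|_B$. The weight of each factor is a multiple of
$p$, so $\Pi$ is a cycle partition. By Lemma~\ref{lem:bound}, the length of
$f$ is at least
\[
\sum_{B\in\Pi}L(g|_B)=n+\cyc(g)-2|\Pi|+\bigl(|\Pi|-v_m(\Pi)\bigr)
=n+\cyc(g)-v(\Pi),
\]
with equality exactly when every $f|_B$ is tight.

Conversely, let $\Pi$ be any cycle partition of $g$. Each block $g|_B$ has
tight factorizations, by Proposition~\ref{prop:transitive}. By
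Lemma~\ref{lem:bound}, a diagonal factor in one of them has weight
$\wt(g|_B)$, a multiple of $p$, so all their factors lie in $G(m,p,n)$. Any
shuffle of such factorizations, one for each part, is a factorization of $g$
of length $n+\cyc(g)-v(\Pi)$. Therefore the shortest factorizations of $g$ are
precisely the shuffles of tight factorizations of the blocks $g|_B$,
$B\in\Pi$, for $\Pi\in\Parmax(g)$.

Hurwitz moves preserve $\Pi$. Factors in different components commute, so a
move either changes only the shuffle or acts as a Hurwitz move on a single
$f|_B$. Moreover, any shuffle can be sorted so that each $f|_B$ is
consecutive, after which the components can be acted on separately. Thus an
orbit amounts to a choice of $\Pi\in\Parmax(g)$ together with an orbit of
tight factorizations of $g|_B$ for each $B\in\Pi$. By
Corollary~\ref{cor:connected}, there are $r(B)^{|B|-1}$ choices for the part
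$B$.
\end{proof}

\begin{remark}
Along the way we have shown that the reflection length of $g$ is
$n+\cyc(g)-v(\Pi)$ for $\Pi\in\Parmax(g)$. This is Shi's formula
\cite[Thm.~4.4]{Shi}.
\end{remark}

\section{A reformulation in terms of invariants}
\label{sec:invariants}

The second main result of Lewis and Wang follows from the same lemmas.

\begin{theorem}[{\cite[Thm.~4.1]{LW}}]\label{thm:invariants}
Let $f$ and $f'$ be shortest factorizations of $g\in G(m,p,n)$. Then
$f\sim f'$ if and only if $G_f=G_{f'}$.
\end{theorem}

\begin{proof}
Hurwitz moves preserve $G_f$. Conversely, suppose that $G_f=G_{f'}$. Then
$\Gamma_f$ and $\Gamma_{f'}$ have the same components. Restricting the common
group to a component $B$ shows that $f|_B$ and $f'|_B$ generate the same
group. By Section~\ref{sec:proof}, we may therefore assume that $f$ and $f'$
are tight. Proposition~\ref{prop:transitive} gives $f'\sim f^z$ for some
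$z\in Z(g)$, so $G_{f^z}=G_f$. Lemma~\ref{lem:invariant} shows that $z$ is
constant modulo $r$, and Lemma~\ref{lem:bezout} then gives $f^z\sim f$.
\end{proof}

\section{An open problem}
\label{sec:open}

Replace $\Zm$ by an arbitrary abelian group $A$, and $G(m,1,n)$ by
$A\wr\Symm_n$, with the two kinds of reflections defined by the same formulas
for their weights. The proofs of Proposition~\ref{prop:transitive} and
Lemma~\ref{lem:move} apply without change, so the orbits of tight
factorizations of $g$ are still indexed by a quotient $A^{\cyc(g)}/S$. The
proof of Lemma~\ref{lem:bezout}, on the other hand, uses that the cycle
weights generate a cyclic group. Is $S$ always generated by the constant
vectors and the vectors of Lemma~\ref{lem:move}?

\end{document}
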